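# Correlation functions in resonance fluorescence with spectral resolution: The limit of high orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the intensity correlation functions of spectrally filtered single-atom resonance fluorescence in the limit of high order $n$, at any nonzero drive strength. For a fixed set of filters, which need not be Lorentzian and may be read out at different times, the growth of the sum over $(2n)!$ time orderings is governed by one integral of the square root of the filter response. For a Fabry-Perot interferometer we obtain a closed expression that is exact up to a factor polynomial in $n$. It contains neither the decay rate nor the laser-atom detuning, and for a detuned filter it exceeds the weak-drive result exponentially. We also show that, when all $n$ filters may differ, even a rough evaluation is NP-hard.

## I. Introduction

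The light scattered by a laser-driven two-level atom has a spectrum that is known exactly [1]. To learn which of the scattered photons come together, one places filters in front of the detectors and records coincidences [2,3]. The resulting correlation functions are integrals over all emission times, and they become difficult as the number $n$ of photons grows.

Shatokhin and Kilin [4] performed these integrals for Fabry-Perot filters and expressed the $n$-photon signal as a sum of $(2n)!$ matrix products. The sensor method [5] uses $n$ auxiliary two-level systems instead, and Holdaway, Notararigo, and Olaya-Castro [6] reduced it to $4^n$ linear equations in the space of the emitter. Other filter shapes [7,8] and multiphoton resonances [9] have been studied at low orders. To our knowledge, closed results for all $n$ exist only for incoherent pumping (see [10] and references therein) and for vanishing coherent drive [11].

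Two questions are therefore open. First, what does the formula of [4] sum to at high order and finite drive? For a Fabry-Perot filter of bandwidth $\Gamma$, detuned by $\delta$ from a laser with Rabi frequency $v>0$, we prove that

$$
G^{(n,n)}=\frac{1}{(n!)^2}\left(\frac{v\sin^2\theta}{2\Gamma}\right)^{2n}\exp\left[-\frac{5|\delta|}{4\pi\Gamma}\ln^2 n+O(\ln n)\right].\tag{1}
$$

The angle $\theta$ depends only on $\Gamma/|\delta|$ and is fixed by Eq. (15). We also derive the leading behavior for general filter shapes, several filters, and time delays, Eq. (12).

Second, the method of [4] was motivated by the exponential complexity of the sensor method. Can this complexity be removed for arbitrary filter settings? We show that it cannot, under the exponential time hypothesis.

Our tools are standard: generating functions for filtered emission (cf. [12]), quantum jumps [13], superadiabatic amplitudes [14], the Bessel solution for an exponential coupling [15], saddle-point extraction of Taylor coefficients [16], and exponential tilting [17].

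In Sec. II we define the model and a generating function. Section III treats general filters, and Sec. IV the Fabry-Perot filter. Consequences are drawn in Sec. V. Section VI deals with many different filters, and Sec. VII concludes. The proofs are given in the appendices.

## II. Spectrally filtered fields of a driven atom

We first recall the master equation, in the conventions of [4]. We then collect the correlation functions into one equation for a $2\times2$ matrix.

### A. Master equation

Let $\sigma_-=|1\rangle\langle2|=\sigma_+^\dagger$, let $2\gamma>0$ be the decay rate, and let $\Delta$ be the laser-atom detuning. Put $w=v/2$ and $\beta=\gamma-i\Delta$. In the rotating frame,

$$
\dot\rho=\mathcal L\rho=K\rho+\rho K^\dagger+2\gamma\sigma_-\rho\sigma_+,\qquad K=\begin{pmatrix}0&-iw\\-iw&-\beta\end{pmatrix}.\tag{2}
$$

The atom is in its stationary state $\rho_\infty$.

### B. Correlation functions and their generating function

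Consider $q$ filters with nonzero responses $T_k(s)$, $s\ge0$. We assume only that each $T_k$ has bounded variation and decays at least exponentially. Detection at an earlier time $-\tau$ amounts to the shift $T_k(s)\to T_k(s-\tau)$, so delays are included. With $b_k=\int_{-\infty}^0T_k(-t)\sigma_-(t)\,dt$, the coincidence signal of $n_k$ photons behind filter $k$ is

$$
G_{\mathbf n}=\Big\langle\overrightarrow T\Big[\prod_k(b_k^\dagger)^{n_k}\Big]\overleftarrow T\Big[\prod_kb_k^{n_k}\Big]\Big\rangle ,\tag{3}
$$

where the arrows order the atomic operators in time. This is the function $G^{(n,n)}$ of [4], with $n=\sum_kn_k$.

A Fabry-Perot filter has $T(s)=\Gamma e^{-\lambda s}$, with $\lambda=\Gamma+i\delta$. For such filters the result of [4] can be written as

$$
G^{(n,n)}=\sum_\pi\mathrm{Tr}\Big[\prod_{j=2n}^{1}\Gamma_{\pi(j)}(\Lambda_j-\mathcal L)^{-1}\mathcal S_{\pi(j)}\,\rho_\infty\Big].\tag{4}
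$$

Here $\pi$ permutes the $2n$ field operators and $\Lambda_j=\lambda_{\pi(1)}+\dots+\lambda_{\pi(j)}$. A factor $b$ has $\mathcal SX=\sigma_-X$. A factor $b^\dagger$ has $\mathcal SX=X\sigma_+$ and a conjugated $\lambda$.

For $\mathbf x\in\mathbb C^q$, set $y(t)=\sum_kx_kT_k(-t)$ and $K_y=K+y\sigma_-$, and solve

$$
\dot X=K_yX+XK_y^\dagger+2\gamma\sigma_-X\sigma_+,\qquad X(-\infty)=\rho_\infty .\tag{5}
$$

By the quantum regression theorem, $X(t)$ is the reduced state of the vector obtained by applying $\overleftarrow T\exp\int_{-\infty}^ty\sigma_-dt'$ to a purification of the stationary state. This vector is entire in $\mathbf x$, and $X\ge0$.

Put $Z(\mathbf x)=\mathrm{Tr}X(0)$. Its average over the phases of the $x_k$, at $|x_k|=r_k$, is

$$
W(\mathbf r)=\sum_{\mathbf n}G_{\mathbf n}\prod_k\frac{r_k^{2n_k}}{(n_k!)^2}.\tag{6}
$$

If $U(t,t')$ is the propagator generated by $K_y$, then

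$$
X(t)=U(t,t')X(t')U^\dagger(t,t')+2\gamma\int_{t'}^tdt_1\,X_{22}(t_1)\,U(t,t_1)|1\rangle\langle1|U^\dagger(t,t_1).\tag{7}
$$

Iterating Eq. (7) gives a sum of positive terms labeled by jump times. The jumps describe photons emitted in addition to the $n$ detected ones.

Throughout, $C$, $c$, and the constants in $O(\cdot)$ may depend on the atom, the laser, and the filters, but not on $n$ or $\mathbf x$. We write $f\asymp g$ if $cg\le f\le Cg$.

## III. Derivation of a high-order formula for $G_{\mathbf n}$

We proceed in two steps. We find the growth of $Z$ at large $\mathbf x$, and then convert it into a statement about individual Taylor coefficients.

### A. Growth of the generating function

For large $y$, the eigenvalues of $K_y$ are close to $\pm u(t)$, where $u=(-iwy)^{1/2}$. A single jump populates both eigenvectors (Appendix A). The matrix $X$ can therefore follow whichever eigenvector is growing, and it accumulates the exponent $2\Phi$, where

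$$
\Phi(\mathbf x)=\int_{-\infty}^0|\mathrm{Re}\,u(t)|\,dt .\tag{8}
$$

Appendix B makes this precise: as $R=|\mathbf x|\to\infty$, uniformly in direction,

$$
\ln Z(\mathbf x)=2\Phi(\mathbf x)+O(R^{1/3}\ln^2R).\tag{9}
$$

### B. Extraction of the correlation functions

For weights $r_k>0$, define

$$
S(\mathbf r)=\max_{\alpha_1,\dots,\alpha_q}\int_0^\infty\Big|\mathrm{Re}\Big[\sum_kr_ke^{i\alpha_k}T_k(s)\Big]^{1/2}\Big|\,ds .\tag{10}
$$

We call $\mathbf r$ *regular* if $S$ has a second-order Taylor expansion there. Almost every $\mathbf r$ is regular (Appendix C). At a regular point, the numbers

$$
\nu_k=2\,\partial\ln S/\partial\ln r_k\tag{11}
$$

are nonnegative and sum to one.

Our general result, proved in Appendix C, is the following. *For regular $\mathbf r$ and $n_k=\lfloor\nu_kn\rfloor$,*

$$
G_{\mathbf n}=\frac1{(n!)^2}\Big[\frac v8\,S(\mathbf r)^2\prod_k\Big(\frac{\nu_k}{r_k}\Big)^{\nu_k}\Big]^{2n}\exp\big[O(n^{5/6}\ln^2n)\big].\tag{12}
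$$

*For arbitrary $\mathbf r$ and arbitrary fractions $\nu_k$, the right-hand side is an upper bound.*

For a single filter, $S\propto\sqrt r$ is always regular. With $S=S(1)$,

$$
\lim_{n\to\infty}\big[(n!)^2G^{(n,n)}\big]^{1/2n}=\frac{vS^2}{8}.\tag{13}
$$

Averaging Eq. (10) over $\alpha$ shows that $S$ lies between $(2/\pi)\int|T|^{1/2}ds$ and $\int|T|^{1/2}ds$. The phase of the response, which includes the tuning frequency, thus changes the limit by at most a factor $\pi^2/4$.

If all $T_k\ge0$, then $S=\int(\sum_kr_kT_k)^{1/2}ds$ is smooth, and Eq. (12) covers every set of positive fractions. To see this, consider $\ln S-\frac12\sum_k\nu_k\ln r_k$. It is invariant under $\mathbf r\to z\mathbf r$ and diverges when a ratio $r_k/r_l$ does, because $S\ge c\max_k\sqrt{r_k}$. It therefore has a minimum, where Eq. (11) holds.

## IV. Fabry-Perot filter. Case $q=1$

For the exponential response we can evaluate $S$ and reduce the error in Eq. (12) to a power of $n$.

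### A. The exponential rate

Let $\delta\neq0$ and $p=\Gamma/|\delta|$. Then $S=(2\sqrt\Gamma/|\delta|)\max_\vartheta I(\vartheta)$, where, for $0\le\vartheta\le\pi$,

$$
I(\vartheta)=\int_0^\infty e^{-p\tau}|\sin(\vartheta-\tau)|\,d\tau=\frac{1}{1+p^2}\Big[p\sin\vartheta-\cos\vartheta+\frac{2e^{-p\vartheta}}{1-e^{-\pi p}}\Big].\tag{14}
$$

This function obeys $I'=-pI+\sin\vartheta$, so $I''=\cos\vartheta$ at its critical points. Moreover, $I'(\pi/2)>0>I'(\pi)$. Hence $I$ has exactly one maximum per period, located at the unique root $\theta\in(\pi/2,\pi)$ of

$$
p\cos\theta+\sin\theta=\frac{2p\,e^{-p\theta}}{1-e^{-\pi p}} .\tag{15}
$$

At the maximum $pI=\sin\theta$, so $S=2\sin\theta/\sqrt\Gamma$. For $\delta=0$ the same formula holds with $\theta=\pi/2$. Always $\sin\theta\ge2/\pi$, and this bound is approached as $|\delta|/\Gamma\to\infty$.

### B. The cost of the undetected photons

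At order $n$ the relevant values of $x$ have $|u(0)|\asymp n$. The function $\mathrm{Re}\,u$ changes sign at intervals $2\pi/|\delta|$. At its $j$th zero, counted backward from the detection time, $\kappa_j=|u|\asymp ne^{-\pi pj}$.

To keep growing, $X$ must pass from one eigenvector to the other near each zero. A jump achieves this at a rate of order $\kappa_j^{-2}$, within a time window of order $\kappa_j^{-1/2}$. Each zero thus costs a factor $\kappa_j^{-5/2}$, and

$$
\frac52\sum_{\kappa_j\ge1}\ln\kappa_j=\frac{5|\delta|}{4\pi\Gamma}\ln^2n+O(\ln n).\tag{16}
$$

Appendix D proves matching upper and lower bounds with this cost, which establishes Eq. (1). The lower bound shows that about $(|\delta|/\pi\Gamma)\ln n$ undetected photons, emitted at nearly regular intervals, account for the signal up to a power of $n$.

## V. Applications

### A. Finite versus vanishing drive

For $n$ Fabry-Perot filters with a common bandwidth, Appendix E gives

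$$
\lim_{w\to0}\frac{G^{(n,n)}}{(w\Gamma)^{2n}}=|A|^2,\qquad A=\sum_{\pi\in S_n}\frac1{\beta\Lambda_n}\prod_{j=1}^{n-1}\frac1{\Lambda_j(\Lambda_j+\beta)} .\tag{17}
$$

For identical filters, $A^{-1}=\lambda^n\prod_{j=0}^{n-1}(\beta+j\lambda)$. At $\delta=\Delta=0$ this reproduces the normalized functions of [11].

The weak-drive formula predicts the value $v\Gamma/2|\lambda|^2$ for the limit (13). The true value is $v\sin^2\theta/2\Gamma$. For $\delta\neq0$ the true value is strictly larger, since $S>|\int T^{1/2}ds|=2\sqrt\Gamma/|\lambda|$. Their ratio approaches $4\delta^2/\pi^2\Gamma^2$ for a far-detuned filter.

The limits $v\to0$ and $n\to\infty$ therefore do not commute. At any nonzero drive, the weak-drive formula eventually underestimates the signal by a factor exponential in $n$.

Equation (13) also shows that the normalized function $G^{(n,n)}/[G^{(1,1)}]^n$ tends to zero for every filter, however strongly the low orders are bunched.

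### B. Photon statistics of the filtered mode

Suppose that all the fluorescence is collected. Let $N$ be the photon number of the normalized mode selected by a Fabry-Perot filter, and write $(N)_n=N(N-1)\cdots(N-n+1)$. By input-output theory [18], $F_n=\langle(N)_n\rangle=(4\gamma/\Gamma)^nG^{(n,n)}$. For any $l\geq1$,

$$
n!\,P(N\ge n)\le F_n\le (n+l)_n\,P(N\ge n)+F_{n+l}.
$$

By Eq. (1), $F_{n+l}\le F_n/2$ for a sufficiently large constant $l$ and all large $n$. Hence

$$
P(N\ge n)=\frac1{(n!)^3}\Big(\frac{\gamma v^2\sin^4\theta}{\Gamma^3}\Big)^n\exp\Big[-\frac{5|\delta|}{4\pi\Gamma}\ln^2n+O(\ln n)\Big].\tag{18}
$$

### C. Delayed detection

Let a filter tuned to the laser be read out at the times $0$ and $-\tau$. Both responses are nonnegative, so Eq. (12) holds for all positive fractions, with

$$
S=\frac2{\sqrt\Gamma}\Big[(1-e^{-\Gamma\tau/2})\sqrt{r_1}+\sqrt{r_1e^{-\Gamma\tau}+r_2}\,\Big].\tag{19}
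$$

As $\tau\to\infty$, this gives the leading behavior $(v/2\Gamma)^{2n}/(n_1!\,n_2!)^2$, as it should for two independent measurements.

## VI. Many different filters

So far the set of filters was fixed. We now let each photon have its own Fabry-Perot filter, with a common bandwidth $\Gamma$, and take $\gamma=1$ and $\Delta=0$. The input consists of rational numbers $v,\Gamma,\delta_1,\dots,\delta_n$, written in binary with total length $L$. We prove two statements.

*(a) Approximating $G^{(n,n)}$ within a factor $2^n$ is NP-hard. It cannot be done in time $2^{o(n)}L^{O(1)}$ unless the exponential time hypothesis fails.*

*(b) Exact evaluation is NP-hard even if all parameters are integers bounded by a polynomial in $n$.*

Hardness results are known for the interference of photons from many independent sources [19]. Here there is a single atom, and the difficulty lies in the energy-conservation resonances discussed in [4,9,20].

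Let the $\delta_k$ be integer multiples of $n$ that sum to zero. Let $B$ be the largest number of groups, each with zero sum, into which they can be partitioned. Put

$$
D=1+\sum_k|\delta_k|,\qquad Y=(2nD)^n,\qquad \Gamma=Y^{-10},\qquad w=\Gamma^{2n}.
$$

These numbers have polynomially many digits. Appendix E shows that, for large $n$,

$$
Y^{-5}\le\Gamma^{2B}\,\frac{G^{(n,n)}}{(w\Gamma)^{2n}}\le Y^3 .\tag{20}
$$

Since $\Gamma^{-2}=Y^{20}$, an approximation within a factor $2^n$ determines $B$.

The subset sum problem asks whether some of the positive integers $s_1,\dots,s_m$ add up to a given $s$, where $0<s<\sum_is_i$. It is NP-complete [21], and under the exponential time hypothesis it cannot be solved in time $2^{o(m)}$ times a polynomial in the input length [22]. Take $n=m+2$ and the detunings $n(s_1,\dots,s_m,-s,s-\sum_is_i)$. Every group must contain a negative entry, so $B=2$ exactly when the answer is yes. This proves (a).

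For (b) we use 3-partition. It asks whether $3m$ integers, lying strictly between $s/4$ and $s/2$ and with sum $ms$, can be split into triples of sum $s$. It is NP-complete even for polynomially bounded integers [21]. Append $m$ copies of $-s$ and multiply all entries by $n=4m$. Then $B=m$ exactly when the split exists.

By Eq. (4), $G^{(n,n)}$ is a rational function of $\Gamma$ and $v$. A common denominator is the denominator of $\rho_\infty$ times the product of $\det(j\Gamma+i\omega-\mathcal L)$ over the integers $1\le j\le2n$ and $|\omega|\le D$. The numerator and denominator have polynomial degree. Exact values on a polynomial-size grid of positive integers $(\Gamma,v)$ therefore determine the function by interpolation. Evaluating it at the parameters of Eq. (20) yields $B$, which proves (b).

## VII. Conclusion

We determined the high-order behavior of spectral correlations in resonance fluorescence at finite drive. For a Fabry-Perot filter, the sum of [4] is given by Eq. (1) up to a power of $n$. For general responses and delays, its leading behavior follows from the integral (10), at a cost independent of $n$. For unrestricted sets of different filters, no efficient evaluation exists unless P = NP.

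The results have three limitations. The asymptotic formulas hold at fixed parameters, and we have not estimated the order at which they become accurate. For several filters, fractions $\nu_k$ that do not arise from a regular point are covered only by the upper bound. Statement (a), unlike (b), uses exponentially small $\Gamma$ and $v$.

## Appendix A: Two elementary bounds

Since $\mathcal L$ preserves the trace and $|X_{21}|\le\mathrm{Tr}X/2$,

$$
\Big|\frac d{dt}\ln\mathrm{Tr}X\Big|\le|y| .\tag{A1}
$$

Next, let $|y|\le y_{\max}$ on $[t,t+h]$, with $h\le c_0/(1+y_{\max})$ and $c_0$ a small constant. We claim that

$$
X(t+h)\ge c\,h^5\,\mathrm{Tr}X(t)\;\mathbb 1 .\tag{A2}
$$

By linearity, take $X(t)=|\psi\rangle\langle\psi|$ with $\|\psi\|=1$. For a unit vector $\phi$, the one-jump term of Eq. (7) gives

$$
\langle\phi|X(t+h)|\phi\rangle\ge2\gamma\int_0^hd\tau\,\big|\langle\phi|U(t+h,t+\tau)|1\rangle\,\langle2|U(t+\tau,t)|\psi\rangle\big|^2 .
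$$

Over a time $\tau\le h$, the diagonal elements of $U$ are $1+O(c_0)$, and $U_{21}=-iw\tau[1+O(c_0)]$. Put $m_\phi=|\phi_1|+wh|\phi_2|$ and $m_\psi=|\psi_2|+wh|\psi_1|$. The two matrix elements are then

$$
\phi_1^*-iw(h-\tau)\phi_2^*+O(c_0m_\phi),\qquad\psi_2-iw\tau\psi_1+O(c_0m_\psi).
$$

By compactness, the $L^2[0,1]$ norm of a product of two linear polynomials is at least a constant times the product of their coefficient norms. For small $c_0$, the integral is therefore at least $chm_\phi^2m_\psi^2\ge ch^5$.

## Appendix B: Derivation of Eq. (9)

Choose $t_*=-C\ln R$ so that the integrals of $|y|$ and $|y|^{1/2}$ over $t<t_*$ are $O(1)$. By Eq. (A1), $\mathrm{Tr}X(t_*)\asymp1$.

The total variation of $y$ is $O(R)$. We can therefore cut $[t_*,0]$ into $O(R^{1/3}\ln R)$ intervals of length at most $\epsilon R^{-1/3}$, in whose interiors $y$ varies by at most $R^{2/3}$. Here $\epsilon$ is a small constant.

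Consider one interval, of length $\ell$. Take an interior value of $y$, increase its modulus by $R^{2/3}$ at fixed phase, and call the result $y_1$. Put $a=|y_1|/w$ and $V=\mathrm{diag}(1,\sqrt a)$. Then $cR^{2/3}\le a\le CR$, and

$$
VK_yV^{-1}=Q+O(R^{1/3}),\qquad Q=\begin{pmatrix}0&y_1/\sqrt a\\-iw\sqrt a&0\end{pmatrix}.
$$

The two nonzero entries of $Q$ have equal moduli, so $Q$ is normal. With $g=|\mathrm{Re}(-iwy_1)^{1/2}|$, we have $\|Q+Q^\dagger\|=2g$ and $\|e^{Q\tau}\|=e^{g\tau}$. Throughout the interval, $g=|\mathrm{Re}\,u|+O(R^{1/3})$.

*Upper bound.* The quantity $f=\mathrm{Tr}(VXV)$ obeys $\dot f\le(2g+CR^{1/3})f$, since the jump term contributes $2\gamma X_{22}\le2\gamma f$. Also $\mathrm{Tr}X\le f\le a\,\mathrm{Tr}X$. The interval thus multiplies $\mathrm{Tr}X$ by at most $CRe^{2g\ell}$.

*Lower bound.* Let $h=c/R$. If $\ell<h$, then $g\ell=O(1)$, and by Eq. (A1) the trace changes by a bounded factor.

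Otherwise, apply Eq. (A2) over the first time $h$, and keep only the term without jumps over the remaining time $\tau=\ell-h$. The trace is multiplied by at least $cR^{-5}\|U\|^2$. For small $\epsilon$, the Dyson series gives

$$
\|VUV^{-1}-e^{Q\tau}\|\le e^{g\tau}(e^{C\epsilon}-1)\le\tfrac12e^{g\tau}.
$$

Hence $\|U\|^2\ge e^{2g\tau}/4a$, and the interval multiplies $\mathrm{Tr}X$ by at least $cR^{-6}e^{2g\ell}$.

Finally, $\sum g\ell=\Phi+O(R^{1/3}\ln R)$. Multiplying the factors of all intervals proves Eq. (9).

## Appendix C: Derivation of Eq. (12)

*Phase average.* We have $|\Phi(\mathbf x)-\Phi(\mathbf x')|\le C|\mathbf x-\mathbf x'|^{1/2}$. Thus $\Phi$ is within $O(1)$ of its maximum on a set of phases of measure at least $cR^{-q}$. Equation (9) then gives, locally uniformly in $\mathbf r$,

$$
\ln W(z\mathbf r)=2\sqrt{wz}\,S(\mathbf r)+O(z^{1/3}\ln^2z),\qquad z\to\infty.\tag{C1}
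$$

By Eq. (6), $\ln W$ is convex and nondecreasing in the variables $\ln r_k$, and hence so is $S$. A convex function has a second-order expansion almost everywhere (Alexandrov's theorem [23]). Monotonicity gives $\nu_k\ge0$, and $S(z\mathbf r)=\sqrt zS(\mathbf r)$ gives $\sum_k\nu_k=1$.

*Upper bound.* Each term of Eq. (6) is at most $W$. Choose $z=z_n=4n^2/wS^2$, so that $\ln W=4n+O(E)$ with $E=n^{2/3}\ln^2n$. Stirling's formula gives the upper bound in Eq. (12). Choosing instead all $r_k=M^2$ in Eq. (6) gives

$$
G_{\mathbf m}\le C^M/(M!)^2\quad\text{whenever}\quad\textstyle\sum_km_k=M .\tag{C2}
$$

*Lower bound at a nearby order.* Let $\mathbf r$ be regular and $m\asymp n$. Regard the normalized terms of $W(z_m\mathbf r)$ as a probability distribution for an index $\mathbf n'$. Applying Eq. (C1) at the weights $r_ke^{\eta_k}$, for small real $\boldsymbol\eta$, gives

$$
\mathbb E\,\exp[2\boldsymbol\eta\cdot(\mathbf n'-m\boldsymbol\nu)]\le\exp(Cm|\boldsymbol\eta|^2+CE).
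$$

Take $\boldsymbol\eta$ along each axis in both directions, with $|\boldsymbol\eta|=\sqrt{E/m}$, and apply Markov's inequality. With probability at least $1/2$, all $|n_k'-m\nu_k|$ are at most $d=C\sqrt{nE}$. Some index in this range therefore contributes at least $W/[2(2d+1)^q]$.

Choose $m=n+Cd$, so that this index satisfies $n'_k\ge n_k$ for all $k$. Then $G_{\mathbf n'}$ is at least the main term of Eq. (12) times $e^{-O(d\ln n)}$.

*Descent to $\mathbf n$.* Send a fraction $1/q$ of the fluorescence to each filter. Let $N_k$ be the commuting photon numbers of the normalized filter modes, and let $N=\sum_kN_k$. By input-output theory [18],

$$
F_{\mathbf n}=\Big\langle\prod_k(N_k)_{n_k}\Big\rangle=G_{\mathbf n}\prod_k\Big(\frac{2\gamma}{q\int|T_k|^2ds}\Big)^{n_k}.
$$

Put $M=2\sum_kn'_k$ and $l=\sum_k(n'_k-n_k)=O(d)$. If $N\le M$, then $\prod_k(N_k)_{n'_k}\le M^l\prod_k(N_k)_{n_k}$. If $N>M$, the same product is at most $(N)_M$. Therefore

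$$
F_{\mathbf n'}\le M^lF_{\mathbf n}+\langle(N)_M\rangle .
$$

By Eq. (C2) and the multinomial theorem for falling factorials, the last term is at most $C^M/(M!)^2$. This is negligible compared with $F_{\mathbf n'}\ge c^n/(n!)^2$. Hence $G_{\mathbf n}\ge G_{\mathbf n'}e^{-O(d\ln n)}$. Since $d\ln n=O(n^{5/6}\ln^2n)$, Eq. (12) follows.

## Appendix D: Derivation of Eq. (1)

Complex conjugation, combined with $|2\rangle\to-|2\rangle$, reverses $\delta$ and $\Delta$ without changing $G^{(n,n)}$. We may thus take $\delta\ge0$. Now $u(t)=(-iw\Gamma x)^{1/2}e^{\lambda t/2}$.

Let $x_0$ maximize $\Phi$ on the circle $|x|=n^2\Gamma/(w\sin^2\theta)$. By Sec. IV A, this point is unique and $\Phi(x_0)=2n$. By Eq. (16) and Stirling's formula, it suffices to prove

$$
\frac{G^{(n,n)}}{(n!)^2}=n^{O(1)}\,|x_0|^{-2n}e^{4n}\prod_{\kappa_j\ge1}\kappa_j^{-5/2}.\tag{D1}
$$

For $\delta=0$ the product is empty.

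### 1. Upper bound

For a solution of $\dot\psi=K_y\psi$, define

$$
c_\pm=-iw\psi_1+(\lambda/4-\beta/2\pm u)\psi_2 .
$$

Then $\psi_2=(c_+-c_-)/2u$. Differentiation gives

$$
\dot c_\pm=(\pm u+\lambda/4-\beta/2)c_\pm+(\beta^2/4-w^2-\lambda^2/16)\psi_2 .\tag{D2}
$$

Let $P_\pm$ be the expectation of $|c_\pm|^2$ in $X$. Then $X_{22}\le(P_++P_-)/2|u|^2$. The jumps add $2\gamma w^2X_{22}$ to $\dot P_\pm$. The last term of Eq. (D2) adds at most $C\sqrt{P_\pm X_{22}}\le C(P_\pm+X_{22})$. Thus, for $|u|\ge1$,

$$
\dot P_\pm\le(\pm2\,\mathrm{Re}\,u+C)P_\pm+C|u|^{-2}P_\mp .\tag{D3}
$$

We integrate from the time $-O(\ln n)$ at which $|u|=1$. There $P_\pm\le C$, by Eq. (A1). At the final time, $Z\le C(P_++P_-)$.

Remove the factor $\exp\int(2|\mathrm{Re}\,u|+C)dt\le n^Ce^{2\Phi}$, and expand Eq. (D3) in its off-diagonal terms. This bounds $P_\pm$ by a sum over paths that switch between $+$ and $-$, with weight $C|u|^{-2}dt$ per switch. A path is damped at the rate $4|\mathrm{Re}\,u|$ whenever its sign differs from that of $\mathrm{Re}\,u$.

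Consider the cell of length $2\pi/\delta$ centered on a zero $t^0$ of $\mathrm{Re}\,u$, and let $\kappa=|u(t^0)|$. In this cell, $|u|\asymp\kappa$ and $|\mathrm{Re}\,u|\ge c\kappa|t-t^0|$. There are three kinds of path.

- A path with no switch is damped over half the cell, and contributes at most $e^{-c\kappa}$.
- A path with one switch, at $t$, is damped either between $t$ and $t^0$ or over at least half the cell. These paths contribute at most $C\kappa^{-2}\int e^{-c\kappa(t-t^0)^2}dt\le C\kappa^{-5/2}$.
- Paths with two or more switches contribute at most $C\kappa^{-4}$.

Each of the $O(\ln n)$ complete cells thus gives a factor $C\kappa^{-5/2}$, and the incomplete cells give bounded factors. This bounds $Z$ uniformly on $|x|=|x_0|$. Equation (6) then yields the upper bound in Eq. (D1).

### 2. Lower bound

Let $u_0$ denote $u$ at $x=x_0$, and fix a large constant $\kappa_{\min}$. Let $0>t_1^0>\dots>t_J^0$ be the zeros of $\mathrm{Re}\,u_0$ at which $\kappa_j\ge\kappa_{\min}$. For $\delta=0$, take instead $J=1$ and $|u_0(t_1^0)|=\kappa_1=\kappa_{\min}$. In both cases $J=O(\ln n)$.

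Write $X_{22}(t)=\|\chi(x,t)\|^2$, where the vector $\chi$ is entire in $x$ (Sec. II B). Iterate Eq. (7) $J$ times. Every resulting term is the squared norm of an entire function of $x$, so by Parseval's identity it contributes nonnegatively to each coefficient of $W$.

We keep only the terms whose last $J$ jumps satisfy $|t_j-t_j^0|\le\kappa_j^{-1/2}$. With $t_0=0$, and $[x^n]$ denoting the Taylor coefficient,

$$
\frac{G^{(n,n)}}{(n!)^2}\ge(2\gamma)^J\!\int dt_1\cdots dt_J\,\big\|[x^n]\mathcal A\big\|^2,\qquad\mathcal A(x)=\chi(x,t_J)\prod_{j=1}^JU_{21}(t_{j-1},t_j).\tag{D4}
$$

Equations (A1) and (A2) give $\|\chi(x,t_J)\|\asymp1$ for $|x|\asymp|x_0|$.

*Amplitude near $x_0$.* The function $f=e^{\beta t/2}\psi_2$ obeys $\ddot f=(u^2+\beta^2/4-w^2)f$. In the variable $\xi=2u/\lambda$, this is the modified Bessel equation.

The Macdonald function of fixed order equals $(\pi/2\xi)^{1/2}e^{-\xi}[1+O(1/\xi)]$ uniformly on closed subsectors of $|\arg\xi|<3\pi/2$ [24]. Taking it at $\xi$ and at $\xi e^{i\pi}$, we obtain two solutions

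$$
f_\pm=\xi^{-1/2}e^{\pm\xi}[1+O(1/\xi)],\qquad-3\pi/2<\arg\xi<\pi/2 .
$$

In terms of these,

$$
U_{21}(t,t')=-\frac{iw}{\lambda}e^{-\beta(t-t')/2}\,[f_+(t)f_-(t')-f_-(t)f_+(t')] .
$$

Put $x=x_0\zeta^2$, with $|\zeta-1|\le\eta$ for a small fixed $\eta$. Let $\varepsilon_j$ be the sign of $\mathrm{Re}\,u_0$ between $t_j^0$ and $t_{j-1}^0$, where $t_0^0=0$. On the $j$th interval, use the branch $u=\varepsilon_j\zeta u_0$.

For $\delta>0$ we have $0<\arg\lambda<\pi/2$, and for $\delta=0$ the branch is nearly real and positive. In both cases $\xi$ stays in a closed subsector of the above sector. Moreover, $\mathrm{Re}\int u\,dt\ge c\kappa_j$ on the interval, so the second term of $U_{21}$ is smaller than the first by a factor $O(e^{-c\kappa_j})$.

The sum $\sum_j\kappa_j^{-1}=O(1/\kappa_{\min})$ is small. Multiplying the $J$ factors therefore gives

$$
\mathcal A=e^{\Xi\zeta}\zeta^{-J}F(\zeta),\qquad\Xi=\sum_j\varepsilon_j\int_{t_j}^{t_{j-1}}u_0\,dt .
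$$

Here $F$ is holomorphic, and throughout the disk $\|F(\zeta)\|\asymp F_0$, with $F_0=n^{O(1)}\prod_j\kappa_j^{-1}$ independent of $\zeta$.

*The exponent.* Let $\Xi_\infty=\int_{-\infty}^0\mathrm{sgn}(\mathrm{Re}\,u_0)\,u_0\,dt$. For every $\alpha$,

$$
\mathrm{Re}(e^{i\alpha/2}\Xi_\infty)\le\Phi(x_0e^{i\alpha})\le2n,
$$

with equality at $\alpha=0$. Hence $\Xi_\infty=2n$.

The times before $t_J^0$ contribute $O(1)$ to $\Xi_\infty$. For $\delta>0$, $u_0(t_j^0)$ is imaginary, so shifting $t_j$ within its window changes $\Xi$ by an imaginary term $O(\kappa_j^{1/2})$ plus $O(1)$. For $\delta=0$ the change is $O(1)$. Thus

$$
\mathrm{Re}\,\Xi=2n+O(\ln n),\qquad\mathrm{Im}\,\Xi=O(\sqrt n).
$$

*Saddle point.* Put $m=2n+J$ and $\zeta_*=m/\Xi$. Then $\zeta_*=1+O(n^{-1/2})$ and $|\zeta_*|^m=n^{O(1)}$. Use Cauchy's formula on the circle $\zeta=\zeta_*e^{i\varphi}$, $|\varphi|\le\pi/2$. The arc $|\varphi|\le\eta/2$ contributes

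$$
\frac{x_0^{-n}\zeta_*^{-m}}{\pi}\int d\varphi\;e^{m(e^{i\varphi}-i\varphi)}F(\zeta_*e^{i\varphi})=x_0^{-n}\zeta_*^{-m}e^m\sqrt{\frac2{\pi m}}\,\big[F(\zeta_*)+O(F_0m^{-1/2})\big].
$$

For any phase of $x$, Eq. (D2) gives $\|U\|\le Cn\exp\int(|\mathrm{Re}\,u|+C)dt$ on each interval. Hence $\|\mathcal A\|\le\exp[\Phi(x)+O(\ln^2n)]$. On the rest of the circle $\Phi\le2n-cn$, because the maximum is unique. That part is therefore negligible, and

$$
\big\|[x^n]\mathcal A\big\|\ge n^{-C}|x_0|^{-n}e^{2n}\prod_j\kappa_j^{-1}.
$$

The integration region in Eq. (D4) has volume $\prod_j2\kappa_j^{-1/2}$. This proves the lower bound in Eq. (D1).

## Appendix E: Derivation of Eqs. (17) and (20)

Write $X=V\tilde XV$ with $V=\mathrm{diag}(1,w)$. Each superoperator $\mathcal S$ in Eq. (4) acquires a factor $w$, and $\mathrm{Tr}X=\tilde X_{11}+w^2\tilde X_{22}$. The Liouvillian becomes $\mathcal L_0+O(w^2)$, where

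$$
\mathcal L_0\tilde X=K_0\tilde X+\tilde XK_0^\dagger,\qquad K_0=\begin{pmatrix}0&0\\-i&-\beta\end{pmatrix}.
$$

The stationary state becomes $\psi\psi^\dagger+O(w^2)$, with $\psi=(1,-i/\beta)^T$.

At $w=0$ the rescaled equation (5) factorizes into $\dot\psi_1=y\psi_2$, $\dot\psi_2=-i\psi_1-\beta\psi_2$ and its conjugate. Solving order by order, the coefficient of $x_1\cdots x_n$ in $\psi_1(0)$ is $(-i\Gamma)^nA$.

The semigroup $e^{\mathcal L_0t}$ is bounded, so $\|(\Lambda-\mathcal L_0)^{-1}\|\le C/\Gamma$ for $\mathrm{Re}\,\Lambda\ge\Gamma$. Apply the resolvent identity to each term of Eq. (4). For $w^2\le c\Gamma$ and $\Gamma\le1$, this gives

$$
\Big|\frac{G^{(n,n)}}{(w\Gamma)^{2n}}-|A|^2\Big|\le(2n)!\,(C/\Gamma)^{2n+1}w^2 ,\tag{E1}
$$

where $C$ depends only on $\beta$. This proves Eq. (17). For the parameters of Sec. VI, the right-hand side of Eq. (E1) is less than one at large $n$.

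Now let $\beta=1$, and write $\Lambda_j=j\Gamma+i\omega_j$. In any ordering, at most $B$ of the partial sums $\omega_1,\dots,\omega_n$ vanish, and some ordering attains $B$. Therefore

$$
\Gamma^BA=\sum_{\pi\text{ with }B\text{ zeros}}\ \prod_{\omega_j=0}\frac1j\prod_{\omega_j\ne0}\frac{-1}{\omega_j^2(1-i/\omega_j)}+O(n!\,n^2\Gamma).
$$

Every nonzero $\omega_j$ has $|\omega_j|\ge n$. Apart from the common sign $(-1)^{n-B}$, each term of the sum thus has a phase of at most one radian, so the terms cannot cancel. Each has modulus between $Y^{-2}$ and $1$.

Since $n!\,n^2\le Y$ and $\Gamma=Y^{-10}$, we find $Y^{-2}/2\le\Gamma^B|A|\le Y$ for large $n$. Together with Eq. (E1), this proves Eq. (20).

## References

1. B. R. Mollow, Phys. Rev. **188**, 1969 (1969).
2. J. H. Eberly and K. Wódkiewicz, J. Opt. Soc. Am. **67**, 1252 (1977).
3. L. Knöll, W. Vogel, and D.-G. Welsch, Phys. Rev. A **42**, 503 (1990).
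4. V. N. Shatokhin and S. Ya. Kilin, arXiv:1608.01480.
5. E. del Valle *et al.*, Phys. Rev. Lett. **109**, 183601 (2012).
6. D. I. H. Holdaway, V. Notararigo, and A. Olaya-Castro, arXiv:1801.08065.
7. K. Kamide, S. Iwamoto, and Y. Arakawa, arXiv:1505.04900.
8. J. Ngaha, S. Parkins, and H. J. Carmichael, arXiv:2405.03900.
9. J. C. López Carreño, E. del Valle, and F. P. Laussy, arXiv:1704.03220.
10. J. C. López Carreño *et al.*, arXiv:2108.03226.
11. J. C. López Carreño, E. Zubizarreta Casalengua, F. P. Laussy, and E. del Valle, arXiv:1802.04771.
12. G. Bel and F. L. H. Brown, Phys. Rev. Lett. **102**, 018303 (2009).
13. H. J. Carmichael, *An Open Systems Approach to Quantum Optics* (Springer, 1993).
14. M. V. Berry, Proc. R. Soc. London A **429**, 61 (1990).
15. Yu. N. Demkov, Sov. Phys. JETP **18**, 138 (1964).
16. W. K. Hayman, J. Reine Angew. Math. **196**, 67 (1956).
17. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998).
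18. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
19. S. Laibacher and V. Tamma, arXiv:1507.01541.
20. A. González-Tudela *et al.*, New J. Phys. **15**, 033036 (2013).
21. M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979).
22. K. Jansen, F. Land, and K. Land, SIAM J. Discrete Math. **30**, 343 (2016).
23. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Sec. 6.4.
24. *NIST Digital Library of Mathematical Functions*, Eq. 10.40.2.
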